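\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The sharp convergence rate of discrete uniformizations]{The sharp convergence rate of discrete uniformizations under the maximum angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vertex scaling computes the uniformization of a closed Riemannian surface from a geodesic triangulation. The error is known to be of first order in the mesh size $h$ if the mesh has no small angles and is uniformly Delaunay. This paper replaces both hypotheses by the weaker requirement that the angles stay away from $\pi$, and proves the error bound $h^2\log(1/h)$ in every genus. This rate is optimal in every genus. A single face violating the angle condition can prevent a discrete uniformization from existing.
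\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the uniformization theorem, a metric $g$ on a closed orientable surface has a conformal multiple $e^{2\bar u}g$ of constant curvature. Vertex scaling, developed by Luo \cite{Luo} and Bobenko-Pinkall-Springborn \cite{BPS}, is a discrete version of this change of metric. It produces a function $u$ on the vertices of a triangulation, and one wants to know on which triangulations $u$ exists and how well it approximates $\bar u$.

Gu-Luo-Wu \cite{GLW} proved convergence for tori. Wu-Zhu \cite{WZ} proved $|u-\bar u|\le Ch$ in genus $\geq1$, where $h$ is the mesh size, and Luo-Wu-Zhu \cite{LWZ} obtained the same bound in genus zero. Both papers assume a lower bound on the angles and a uniformly strict Delaunay condition. For a planar Dirichlet problem on an acute triangular lattice, B\"ucking \cite{Bu} obtained an error of order $h^2$. Convergence of discrete conformal maps in other settings is proved in \cite{LSW,GS,LL}. We know of no improvement of the first-order bound for closed surfaces.

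This paper shows that the optimal error is of order $h^2\log(1/h)$, and that it holds under the maximum angle condition of Babu\v ska-Aziz \cite{BA} alone. The triangles may be arbitrarily thin, their sizes and the vertex degrees may vary without bound, and the cotangent weights may be negative.

The proof has three main ingredients:
\begin{itemize}
\item a differentiated form (Lemma \ref{residual}) of the cubic estimate of \cite{GLW}, which stays useful on thin triangles;
\item a cancellation between adjacent faces, which gains the second order through a duality argument of the kind used for finite elements \cite{SW};
\item a pointwise estimate (Lemma \ref{local}) for discrete elliptic equations that needs neither a maximum principle nor a lower bound on the angles.
\end{itemize}
The last ingredient is the main new tool. It uses nonlinear test functions in the tradition of De Giorgi and Moser, and the conjugate function on edge midpoints of Polthier \cite{Po} (see also \cite{LP}). For related estimates on shape-regular meshes see \cite{DSS}, and for the difficulties caused by thin triangles see \cite{Ko}.

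\subsection{Set Up and Main Theorems}
Let $(M,g)$ be a closed, connected, oriented, smooth Riemannian surface. Put $\kappa=1,0,-1$ according as the genus is $0$, $1$ or larger. Fix $\bar u\in C^\infty(M)$ such that $\bar g=e^{2\bar u}g$ has curvature $\kappa$, and has area $1$ if $\kappa=0$.

A \emph{geodesic triangulation} $T=(V,E,F)$ is a simplicial triangulation whose edges are shortest geodesics and whose faces have inner angles in $(0,\pi)$. Let $l\in\R^E$ list its edge lengths. Gluing nondegenerate triangles of curvature $\kappa$ with these lengths gives a mesh $(T,l)_\kappa$. Its \emph{discrete curvature} $K_i$ is $2\pi$ minus the angle sum at $i\in V$. Define the chord length
$$
\sigma(l)=2\sin\tfrac l2,\quad l,\quad 2\sinh\tfrac l2\qquad\text{for }\kappa=1,\ 0,\ -1\text{ respectively.}
$$

\begin{definition}[\cite{Luo,BPS}]
For $u\in\R^V$, define $u*l$ by
$$
\sigma((u*l)_{ij})=e^{(u_i+u_j)/2}\sigma(l_{ij}).
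$$
We call $u$ a \emph{discrete uniformization factor} if the mesh $(T,u*l)_\kappa$ exists and has $K=0$.
\end{definition}

\begin{definition}
A triangle or mesh is \emph{$\epsilon$-semiregular} if all its inner angles are at most $\pi-\epsilon$.
\end{definition}

In \cite{WZ,LWZ} it is assumed both that all angles are at least $\epsilon$ and that the two angles opposite each edge add up to at most $\pi-\epsilon$. On a fine mesh, either assumption by itself implies $\epsilon$-semiregularity. Below, $|\cdot|$ is the maximum norm of a vector, and $\bar u$ is restricted to $V$ where appropriate.

\begin{theorem}\label{main}
For every $\epsilon>0$ there are $\delta,C>0$, depending only on $(M,g,\bar u,\epsilon)$, with the following property. If $T$ is a geodesic triangulation with $|l|<\delta$ and $(T,l)_\kappa$ is $\epsilon$-semiregular, then
\begin{enumerate}[label=(\alph*)]
\item there is a discrete uniformization factor $u$, normalized to give area $1$ if $\kappa=0$, and it is unique if $\kappa\le0$;
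\item $|u-\bar u|\le C|l|^2\log(1/|l|)$;
\item there is a homeomorphism $(M,\bar g)\to(T,u*l)_\kappa$ that fixes $V$ and has bi-Lipschitz constant at most $1+C|l|^2\log(1/|l|)$.
\end{enumerate}
\end{theorem}

On the sphere, both $\bar u$ and $u$ can be changed by M\"obius transformations. The theorem provides a suitable $u$ for each $\bar u$, and Remark \ref{sphere} recovers the normalization of \cite{LWZ}.

As for linear finite elements \cite{Ha}, the logarithm cannot be removed.

\begin{theorem}\label{sharp}
In every genus there are $(M,g,\bar u)$, a constant $C$, and geodesic triangulations $T_n$ for $n\geq C$, with edge lengths in $[1/(Cn),C/n]$ and angles at least $1/C$, such that every discrete uniformization factor on $T_n$ satisfies
$$
|u-\bar u|\geq C^{-1}n^{-2}\log n.
$$
In genus one, the $T_n$ can be chosen uniformly acute.
\end{theorem}

The angle condition cannot be dropped either. Call $T$ \emph{Delaunay} if the open geodesic disk circumscribed about each face contains no vertex.

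\begin{theorem}\label{fail}
There is a smooth Riemannian torus with arbitrarily fine Delaunay geodesic triangulations that have no discrete uniformization factor, although all their faces except one are $\frac\pi4$-semiregular.
\end{theorem}

Throughout the paper the triangulation is fixed. We make no claim about the variant of the theory that allows edge flips.

\subsection{Outline of the Proofs}
As in \cite{WZ}, we compare $\bar u*l$ with the edge lengths $\bar l$ measured in $\bar g$, and remove the discrepancy by a flow. Our flow starts at $\bar l$, keeps $K=0$, and ends in the discrete conformal class of $l$. Its velocity solves a linear elliptic equation on a surface of constant curvature. We estimate the solution by duality above the mesh size, and by Lemma \ref{local} below it. The latter also bounds the change of the angles, so no face degenerates.

\subsection{Other Notations}
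Unless stated otherwise, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $(M,g,\bar u,\epsilon)$, and the mesh size is small in terms of these data. We write $|\tau|$ for the area of a face, $|e|$ for the length of an edge, $B(o,\varrho)$ for an open geodesic ball, and $\osc$ for maximum minus minimum.

\subsection{Organization of the Paper}
Section \ref{s2} introduces functions on meshes and states the discrete elliptic estimate. Section \ref{s3} linearizes the curvature. Section \ref{s4} proves the three theorems, assuming two geometric lemmas and the elliptic estimate. These are proved in Sections \ref{s5} and \ref{s6}. Calculations on a single triangle are in the Appendix.

\section{Calculus on Triangle Meshes}\label{s2}
Let $P$ be an $\epsilon$-semiregular Euclidean mesh. On a face $\tau$, write $a\le b\le c$ for the sides and also for their lengths, breaking ties arbitrarily. Let $p_a,p_b,p_c$ be the opposite vertices and $\alpha,\beta,\gamma$ the opposite angles. We call $a$ the \emph{short side} and $b,c$ the \emph{long sides}, and put $\mu=a/b$. Since $\epsilon/2\le\beta\le\gamma\le\pi-\epsilon$, we have $|\tau|\asymp ab$ and $\alpha\asymp\mu$, and the circumradius $R$ satisfies $R\asymp c\asymp b$.

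A \emph{vertex function} $v\in\R^V$ is extended affinely to each face. An \emph{edge function} $y\in\R^E$ is extended to each face as the affine function with value $y_e$ at the midpoint of each side $e$. Thus $\R^V\subset\R^E$ through $v_{ij}=(v_i+v_j)/2$. Gradients are taken face by face, and
$$
\|y\|_*=\max_\tau\big(\sup_\tau|y|+b\,|\nabla y|\big).
$$
Because $\sin\gamma\asymp1$, an affine function $f$ on $\tau$ satisfies
\begin{equation}\label{grad}
|\nabla f|\asymp\frac{|f(p_b)-f(p_c)|}{a}+\frac{|f(p_a)-f(p_c)|}{b}
\asymp\frac{|f_b-f_c|}{a}+\frac{|f_a-f_c|}{b}.
\end{equation}
Let $I$ denote affine interpolation at the vertices. Applying (\ref{grad}) gives, for $f\in C^2(\tau)$, a Lipschitz function $\chi$ and $v\in\R^V$,
\begin{align}
|f-If|+b\,|\nabla(f-If)|&\le Cb^2\sup_\tau|D^2f|,\label{interp}\\
|\nabla I(\chi v)-\chi(p_c)\nabla v|&\le C\operatorname{Lip}(\chi)\sup_\tau|v|.\label{product}
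\end{align}
We also use freely that $|\tau|\sup_\tau|v|^p\le C_p\int_\tau|v|^p$ for affine $v$ and $p\geq1$.

Let $J$ be the clockwise rotation by $\pi/2$, and $n_e$ the outer unit normal of a side $e$. For $v\in\R^V$, the number $\omega_e=|e|\,J\nabla v\cdot n_e$ is the increment of $v$ along $e\subset\partial\tau$.

\begin{proposition}[Green's identity]\label{green}
For $v\in\R^V$ and $y\in\R^E$,
$$
\int_\tau\nabla y\cdot J\nabla v=\sum_{e\subset\tau}y_e\omega_e
\qquad\text{and}\qquad\int_P\nabla y\cdot J\nabla v=0.
$$
\end{proposition}
\begin{proof}
The first formula is the divergence theorem. The two faces at $e$ give opposite values of $\omega_e$, which yields the second.
\end{proof}

The \emph{chordal mesh} of $N=(T,l)_\kappa$ is $P=(T,\sigma(l))_0$. By the law of cosines, corresponding angles $\gamma^\kappa$ in $N$ and $\gamma$ in $P$ satisfy
\begin{equation}\label{cos}
\cos\gamma^\kappa=\frac{\cos\gamma-\kappa ab/4}{\sqrt{(1-\kappa a^2/4)(1-\kappa b^2/4)}}.
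\end{equation}
So for fine meshes, if one of $N,P$ is $\epsilon$-semiregular, then the other exists and is $\epsilon/2$-semiregular.

If $\kappa=\pm1$, place a face of $N$ on the unit sphere or the hyperboloid. Its chordal face is the flat triangle with the same vertices. In coordinates $y$ centered at the circumcenter, radial projection onto the curved face is
$$
y\mapsto(y,\sqrt{1-\kappa R^2})\big/\sqrt{1-\kappa R^2+\kappa|y|^2}.
$$
This map is $(1+Cb^2)$-bi-Lipschitz and has bounded second derivatives. We use these projections to identify $P$ with $N$.

If $K=0$, then $N$ is a smooth surface of curvature $\kappa$. Let $\mathcal K$ be the kernel of $\Delta+2\kappa$ on $N$. It has dimension $n_\kappa=3,1,0$ for $\kappa=1,0,-1$. The following discrete elliptic estimate is proved in Section \ref{s6}.

\begin{lemma}\label{elliptic}
Suppose that $N$ has $K=0$ and is $2$-bi-Lipschitz to $(M,\bar g)$, that $P$ is $\epsilon$-semiregular, and that all edges of $N$ and $P$ have length at most $h$. Let $r\in\R^E$ satisfy $|r|\le h^2$ and $|\nabla r|\le h$ on each face, and let $w\in\R^V$ be orthogonal to $\mathcal K$ in $L^2(N)$. Put $Q=h^2+h\|w\|_*$, and assume that for all $v\in\R^V$
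\begin{equation}\label{eq}
\left|\int_P\nabla(w+r)\cdot\nabla v-2\kappa\int_Pwv\right|
\le C_0\int_P\big((b|\nabla w|+Q)|v|+Q|\nabla v|\big).
\end{equation}
If $h$ is sufficiently small, then $\|w\|_*\le Ch^2\log(1/h)$. Here $C$ and the threshold for $h$ may also depend on $C_0$.
\end{lemma}

\section{Differential of the Discrete Curvatures and Angles}\label{s3}
We use $\xi=\log\sigma(l)\in\R^E$ as coordinates on the space of meshes. In these coordinates, vertex scaling by $u$ is translation by $u\in\R^V\subset\R^E$. The two lemmas of this section are proved in the Appendix. The Euclidean case of the first is the cotangent formula of \cite{Luo,BPS}.

\begin{lemma}\label{variation}
Consider a small triangle of curvature $\kappa$ whose chordal triangle $\tau$ is $\epsilon$-semiregular. Let $\dot\theta_p$ be the derivative of its angle at the vertex $p$ when $\dot\xi=\rho$, and put $m=\sup_\tau|\rho|+b|\nabla\rho|$. For every affine $v$,
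$$
\sum_p\dot\theta_pv(p)=-\int_\tau\nabla\rho\cdot\nabla v+2\kappa\int_\tau\rho v
+O\Big(\int_\tau(b|\nabla\rho|+b^2m)|v|+bm|\nabla v|\Big).
$$
The error term vanishes if $\kappa=0$.
\end{lemma}

Summing over the faces with $\rho=w+r$, and using $\|\rho\|_*\le\|w\|_*+2h^2$, gives the following.

\begin{proposition}\label{linear}
Let $P$ be $\epsilon$-semiregular with edges of length at most $h$. If $|r|\le h^2$, $|\nabla r|\le h$, $w\in\R^V$ and $DK(w+r)=0$, then (\ref{eq}) holds with $C_0=C_0(\epsilon)$.
\end{proposition}

\begin{lemma}\label{perturb}
Let $\tau$ be an $\epsilon$-semiregular Euclidean triangle, and let $\rho$ be an edge function with $b|\nabla\rho|\le\eta$, where $\eta$ is small in terms of $\epsilon$. Then the numbers $e^{\rho_e}|e|$ are the sides of a triangle $\tau'$. The affine map $\tau\to\tau'$ is a dilation by $e^{\rho_b}$ composed with a $(1+C\eta)$-bi-Lipschitz map. In particular, the angles change by $O(\eta)$.
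\end{lemma}

\section{Proof of the Main Theorems}\label{s4}
\subsection{Geometric Lemmas}
The next two lemmas hold for any smooth $\bar u$, whether or not $\bar g$ has constant curvature. They extend Proposition 5.2 of \cite{GLW} and the stability of triangulations proved in \cite{WZ}. For $0\le t\le1$ put $g_t=e^{2t\bar u}g$, and for nearby points $p\neq q$ put
$$
r_t(p,q)=\frac t2\big(\bar u(p)+\bar u(q)\big)+\log\frac{\sigma(d_g(p,q))}{\sigma(d_{g_t}(p,q))}.
$$

\begin{lemma}\label{residual}
We have $|r_t|\le Cd_g(p,q)^2$ and $|\nabla_qr_t|\le Cd_g(p,q)$. Consequently, on a semiregular Euclidean triangle whose sides are comparable to the distances between three nearby points, the edge function $r_t$ satisfies $|r_t|\le Cb^2$ and $|\nabla r_t|\le Cb$.
\end{lemma}

\begin{lemma}\label{stable}
Let $T$ be a sufficiently fine geodesic triangulation of $(M,g)$.
\begin{enumerate}[label=(\alph*)]
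\item If a face of $(T,l)_\kappa$ is $\epsilon$-semiregular, then its $g_t$-lengths satisfy the strict triangle inequalities for all $t$, and its chordal angles change by $O(|l|)$.
\item If the $g_t$-lengths of all faces satisfy the strict triangle inequalities for all $t$, then replacing the edges by $\bar g$-geodesics gives a geodesic triangulation of $(M,\bar g)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
Uniqueness for $\kappa\le0$ follows from Theorems 3.1.4 and 6.1.6 of \cite{BPS}. These say that the angle sums determine a mesh in its discrete conformal class, up to scale when $\kappa=0$. We prove the remaining assertions in three steps.

\subsubsection{Step 1}
By Lemma \ref{stable}, the $\bar g$-lengths $\bar l$ define a mesh isometric to $(M,\bar g)$, whose chordal mesh $P_0$ is $\epsilon/4$-semiregular. Put $\xi^0=\log\sigma(\bar l)$ and $r_{ij}=r_1(i,j)$, so that
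\begin{equation}\label{target}
\xi^0+r=\log\sigma(\bar u*l).
\end{equation}
Let $\mathcal U=\{\xi:\|\xi-\xi^0\|_*<\eta\}$, where the norm is taken on $P_0$ and $\eta$ is a small constant. By Lemma \ref{perturb}, each $\xi\in\mathcal U$ defines a mesh $N_\xi$ that is $2$-bi-Lipschitz to $(M,\bar g)$ and has an $\epsilon/8$-semiregular chordal mesh. The norms $\|\cdot\|_*$ of these meshes are uniformly equivalent. By Lemma \ref{residual}, we can choose $h=C|l|$ so that on all of them the edges are at most $h$, $|r|\le h^2$ and $|\nabla r|\le h$.

Let $\mathcal Z=\{\xi\in\mathcal U:K(\xi)=0\}$. For $\xi\in\mathcal Z$, let $W_\xi\subset\R^V$ consist of the functions orthogonal to $\mathcal K$ on $N_\xi$. Then $\dim W_\xi\geq|V|-n_\kappa$. Proposition \ref{linear} and Lemma \ref{elliptic} give
\begin{equation}\label{apriori}
w\in W_\xi,\quad DK(w+r)=0\quad\Longrightarrow\quad\|w\|_*\le Ch^2\log(1/h).
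\end{equation}
The same holds with $0$ in place of $r$. In that case it applies to every multiple of $w$, so $W_\xi\cap\ker DK=0$.

\subsubsection{Step 2}
We claim that $\mathcal Z$ is a manifold of dimension $|E|-|V|+n_\kappa$.

Suppose $\kappa\le0$. By Step 1, $DK$ has rank at least $|V|-n_\kappa$ along $\mathcal Z$. The map $K$ takes values in a space of that dimension, since $\sum K_i=0$ when $\kappa=0$. So the implicit function theorem applies.

Suppose $\kappa=1$. Each $N_\xi$ with $\xi\in\mathcal Z$ is a unit sphere. Laying out its faces one after another recovers the vertices smoothly from $\xi$, up to rotation. Conversely, any small motion of the vertices gives a point of $\mathcal Z$. Thus $\mathcal Z$ is a manifold of dimension $2|V|-3$. This equals $|E|-|V|+3$, since $|E|=3|V|-6$.

As $T_\xi\mathcal Z\subset\ker DK$, counting dimensions gives $\R^E=T_\xi\mathcal Z\oplus W_\xi$. In particular $W_\xi$ has constant dimension, and so it varies continuously with $\xi$. Hence there is a unique $w(\xi)\in W_\xi$ with $r+w(\xi)\in T_\xi\mathcal Z$, and $w(\xi)$ is continuous.

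\subsubsection{Step 3}
By Peano's theorem, the equation
$$
\xi'(t)=r+w(\xi(t)),\qquad\xi(0)=\xi^0
$$
has a solution in $\mathcal Z$. By (\ref{apriori}), for as long as it exists and $t\le1$,
\begin{equation}\label{close}
\|\xi(t)-\xi^0\|_*\le Ch^2\log(1/h)<\eta/2.
\end{equation}
The solution therefore stays in a compact subset of $\mathcal Z$ and extends to $t=1$. Put $u=\bar u+\int_0^1w(\xi(t))\,dt$. By (\ref{target}), $\xi(1)=\log\sigma(u*l)$, so $u$ is a discrete uniformization factor.

Part (b) follows from (\ref{apriori}). Part (c) follows from (\ref{close}) and Lemma \ref{perturb}, using the affine maps between chordal faces and the radial projections. If $\kappa=0$, part (c) shows that the area is $1+O(h^2\log(1/h))$. Adding a constant of the order of this error to $u$ normalizes the area and preserves (b) and (c). \qed

\begin{remark}\label{sphere}
Let $\kappa=1$ and $\varepsilon=h^2\log(1/h)$. The map in (c) is a map between unit spheres that preserves inner products up to $O(\varepsilon)$, so it is $O(\varepsilon)$-close to an isometry. Suppose three fixed points of $M$ are vertices. A M\"obius transformation $O(\varepsilon)$-close to an isometry returns them to their positions in $(M,\bar g)$. It acts on chord lengths by a vertex scaling of norm $O(\varepsilon)$. By Lemma \ref{perturb}, (b) and (c) therefore also hold with the three-point normalization of \cite{LWZ}.
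\end{remark}

\subsection{Proof of Theorem \ref{sharp}}
We construct meshes on which the error equation has a point source of strength $n^{-2}$.

\subsubsection{Step 1}
Take the six unit vectors in $\mathbb C$ with arguments $\pm\omega/2$, $\pm\pi/2$ and $\pi\pm\omega/2$, where $\omega$ is close to $\pi/3$. Fill each of the six sectors with the triangular lattice generated by its two bounding vectors. This gives an acute triangulation $\Pi$ of the plane. Let $z_i$ be the vertices of $\Pi/n$, and give its edges the new lengths
$$
\nu_{ij}=\Big|2\sinh\frac{z_i-z_j}2\Big|=|z_i-z_j|\exp\Big(\frac{\operatorname{Re}(z_i-z_j)^2}{24}+O(n^{-4})\Big).
$$
These depend only on $\pm(z_i-z_j)$, so the faces in each sector remain congruent. Hence the Euclidean mesh with lengths $\nu$ has $K_i=0$ at every vertex other than $0$.

Put $f(\theta)=(2\cos\theta-4)\tan(\theta/2)$. By (\ref{cot}) in the Appendix, the angle at $0$ of a sector with opening $\theta$ and bisector $e^{i\varphi}$ changes by $f(\theta)\cos(2\varphi)/(24n^2)+O(n^{-4})$. Thus
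$$
K_0=-\frac1{24n^2}\Big(2f(\omega)-4\sin\frac\omega2\,f\Big(\frac{\pi-\omega}2\Big)\Big)+O(n^{-4}).
$$
The bracket is analytic for $\omega\in(0,\pi)$. At $\omega=\pi/2$ it equals $-8+2\sqrt2(\sqrt2-1)(4-\sqrt2)\neq0$. So we can fix $\omega$ close to $\pi/3$ with $|K_0|\asymp n^{-2}$.

\subsubsection{Step 2}
Take $(M,\bar g)$ of constant curvature in the given genus. Choose a local coordinate in which $\bar g=e^{2\phi}|dz|^2$, where $e^\phi=2/(1+\kappa|z|^2)$. In this coordinate,
\begin{equation}\label{chord}
\sigma(d_{\bar g}(z,\tilde z))=e^{(\phi(z)+\phi(\tilde z))/2}|z-\tilde z|.
\end{equation}
Choose $\bar u$ so that $g=e^{-2\bar u}\bar g$ is, near $0$, the pullback of $\bar g$ by $z\mapsto e^z-1$. That is, $\bar u=\phi(z)-\phi(e^z-1)-\operatorname{Re}z$ near $0$.

Take the vertices of $\Pi/n$ in a small fixed disk. Add points outside the disk to obtain a $1/(Cn)$-separated and $C/n$-dense subset of $M$, and take its Delaunay triangulation for $\bar g$. Its edges and circumradii are comparable to $1/n$, so its angles are bounded below. Near $0$ it has the combinatorics of $\Pi/n$, because $\bar g$-circles are circles in the coordinate $z$.

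On the hexagonal torus there is a uniformly acute alternative. Perturb a fixed equilateral triangulation so that one vertex star is homothetic to that of $0$ in $\Pi$, and cut each face into $n^2$ congruent triangles. The resulting fixed change of scale affects only the constants.

In both cases, Lemma \ref{stable}, with $g$ and $\bar g$ exchanged, gives a geodesic triangulation $T_n$ of $(M,g)$. Near $0$, (\ref{chord}) gives
$$
\sigma((\bar u*l)_{ij})=e^{(\phi(z_i)+\phi(z_j))/2}\nu_{ij}.
$$

\subsubsection{Step 3}
Let $u$ be a discrete uniformization factor. We may assume $|u-\bar u|\le n^{-2}\log n$. The angles are bounded below, so by Lemmas \ref{perturb} and \ref{residual} the surface $(T_n,u*l)_\kappa$ is $(1+Cn^{-2}\log n)$-bi-Lipschitz to $(M,\bar g)$. Choose on it a coordinate $z'$ as in (\ref{chord}), centered at the vertex $0$. Then $|z_i'|=|z_i|(1+O(n^{-2}\log n))$. For vertices with $|z_i|,|z_j|\le2n^{-1/2}$, we obtain $|z_i'-z_j'|=e^{(U_i+U_j)/2}\nu_{ij}$, where
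$$
U_i=u_i-\bar u_i+\phi(z_i)-\phi(z_i')=u_i-\bar u_i+O(n^{-3}\log n).
$$
The straight triangles on the points $z_i'$ have nearly the same oriented angles as the geodesic ones. So the Euclidean mesh with lengths $e^{(U_i+U_j)/2}\nu_{ij}$ is flat at the vertices in $S=\{i:|z_i|<n^{-1/2}\}$.

Integrate the Euclidean case of Lemma \ref{variation} along the scalings $tU$, $0\le t\le1$. This gives
$$
(LU)_i:=\sum_{j\sim i}\lambda_{ij}(U_j-U_i)=K_i\qquad(i\in S),
$$
where $K$ is the curvature from Step 1 and the $\lambda_{ij}$ are averaged cotangent weights. All triangles involved are uniformly acute, so $0<\lambda_{ij}\le C$.

Let $\psi$ minimize $\sum\lambda_{ij}(\psi_i-\psi_j)^2$ subject to $\psi_0=1$ and $\psi=0$ outside $S$, and call the minimum $A$. Comparison with a truncated logarithm gives $A\le C/\log n$. We have $(L\psi)_0=-A$. The other values of $L\psi$ are nonnegative and add up to $A$. Therefore
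$$
n^{-2}\asymp|K_0|=\Big|\sum\psi_i(LU)_i\Big|=\Big|\sum U_i(L\psi)_i\Big|\le\frac{C}{\log n}\max|U_i|.
$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{fail}}
On the hexagonal torus choose $g=e^{2\phi}|dz|^2$ equal to the round metric $4|dz|^2/(1+|z|^2)^2$ near $0$. Start with the equilateral triangulation of small side $H$ that has $q_\pm=H(\pm1+i\sqrt3)/2$ as neighbors of $0$. For $d\ll H$, add the two vertices
$$
p_\pm=\pm d-5id^2/H.
$$
Give $0$ the four neighbors $p_+,q_+,q_-,p_-$. Let $p_+$ replace $0$ in the two old faces on the right, and $p_-$ in the two on the left. Split the isosceles trapezoid $p_-p_+\bar q_+\bar q_-$ by a diagonal.

For small $d$ this triangulation is Delaunay in the flat metric. Indeed, $p_\pm$ lie below the real axis, and hence outside the circle through $0,q_+,q_-$. The angles opposite $p_-p_+$ are asymptotic to $\pi-10d/H$ and $\sqrt3d/H$. The trapezoid is cyclic, and at all other edges the opposite angles add up to at most $2\pi/3+o(1)$. Every face except $0p_-p_+$ has angles at most $2\pi/3+o(1)$.

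The parabola through $p_-,0,p_+$ has nonzero geodesic curvature at $0$ for every metric $e^{2t\phi}|dz|^2$, since $\nabla\phi(0)=0$. So for small $d$ the exceptional face never degenerates, and Lemma \ref{stable} gives a geodesic triangulation of $(M,g)$. It is Delaunay, because near $0$ the $g$-circles are Euclidean circles, and elsewhere the faces are almost equilateral.

Suppose a discrete uniformization factor exists. Lay out the resulting flat star of $0$ in the plane and invert it about $0$. The neighbors form a closed quadrilateral with sides $e^{-u_0}l_{jk}/(l_{0j}l_{0k})$. Put $s=l_{0q_\pm}$ and $D=l_{0p_\pm}$. One side of a quadrilateral is at most the sum of the other three, so
$$
\frac{l_{p_-p_+}}{D^2}\le\frac{l_{p_-q_-}+l_{p_+q_+}}{Ds}+\frac{l_{q_-q_+}}{s^2}.
$$
As $d\to0$ with $H$ fixed, $l_{p_-p_+}=2D+O(D^3)$ and $l_{p_\pm q_\pm}=s-D/2+O(D^2)$. The inequality becomes $s\le l_{q_-q_+}+O(D)$. But $0q_+q_-$ is an isosceles spherical triangle with apex angle $\pi/3$, so
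$$
\sin(l_{q_-q_+}/2)=\tfrac12\sin s<\sin(s/2).
$$
This is a contradiction for small $d$. \qed

\section{Proof of the Geometric Lemmas}\label{s5}
\subsection{Proof of Lemma \ref{residual}}
In isothermal coordinates write $g_t=e^{2\phi_t}|dz|^2$, $m=(p+q)/2$ and $z=q-p$. Near the diagonal, $\sigma(d_{g_t})^2$ is a smooth function of $(t,m,z)$. It is even in $z$, and its quadratic part is $e^{2\phi_t(m)}|z|^2$. Hence
$$
\sigma(d_{g_t})^2=e^{2\phi_t(m)}|z|^2(1+f_t),
$$
where $|z|^2f_t$ is smooth and vanishes to fourth order at $z=0$. Thus $|f_t|\le C|z|^2$ and $|\nabla f_t|\le C|z|$. The first assertion follows from
$$
r_t=t\Big(\frac{\bar u(p)+\bar u(q)}2-\bar u(m)\Big)+\frac12\log\frac{1+f_0}{1+f_t}.
$$
For the second, integrate the gradient bound for $r_t(p_a,\cdot)$ along the short side. This shows that the values on the two long sides differ by $O(ab)$. All three values are $O(b^2)$, so (\ref{grad}) applies. \qed

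\subsection{Proof of Lemma \ref{stable}}
Passing from $g$ to $g_t$ changes $\xi$ by $\rho=tI\bar u-r_t$. On a semiregular face, $|\nabla\rho|\le C$ by (\ref{grad}) and Lemma \ref{residual}. Part (a) follows from Lemma \ref{perturb} and (\ref{cos}).

For (b), consider the oriented angle at a corner of a $g_t$-geodesic triangle. It is continuous in $t$ and never equals $0$ or $\pi$, so it stays in $(0,\pi)$. The angle sum at a vertex is continuous and is a multiple of $2\pi$, so it stays equal to $2\pi$. Mapping the faces of $T$ to the small $\bar g$-triangles therefore gives a local homeomorphism $M\to M$ close to the identity. It is a covering of degree one, and so a homeomorphism. \qed

\section{Proof of the Discrete Elliptic Estimate}\label{s6}
The surfaces $N$ in Lemma \ref{elliptic} have constant curvature, bounded diameter, and injectivity radius bounded below. The inverse of $\Delta+2\kappa$ on $\mathcal K^\perp$ is also uniformly bounded in $L^2$. So the standard Sobolev, Schauder and Green function estimates hold with uniform constants. We first reduce Lemma \ref{elliptic} to the following local statement.

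\begin{lemma}\label{local}
Take $N$ and $P$ as in Lemma \ref{elliptic}, and multiply all lengths by $1/h$. Suppose $w\in\R^V$ satisfies $\|w\|_{H^1(B(o,1))}\le D$ for every point $o$, and
$$
\left|\int_P\nabla w\cdot\nabla v\right|\le D\int_P(|v|+|\nabla v|)\qquad\text{for all }v\in\R^V.
$$
Then $\|w\|_*\le CD$.
\end{lemma}

\subsection{Proof of Lemma \ref{elliptic}}
Since $Q/h=h+\|w\|_*$, inequality (\ref{eq}) implies
\begin{equation}\label{crude}
\left|\int_P\nabla w\cdot\nabla v\right|\le C\frac Qh\int_P(|v|+|\nabla v|).
\end{equation}

\subsubsection{Step 1: smooth test functions}
For $\psi\in C^2(N)$ put $\|\psi\|_\tau=\sup_\tau(|\psi|+|\nabla\psi|+|D^2\psi|)$. We claim that
\begin{equation}\label{weak}
\left|\int_N\nabla w\cdot\nabla\psi-2\kappa w\psi\right|\le C\sum_\tau|\tau|\,(h|\nabla w|+Q)\,\|\psi\|_\tau.
\end{equation}
By (\ref{interp}), replacing $N$ by $P$ and $\psi$ by $v=I\psi$ makes an error bounded by the right side. In view of (\ref{eq}), it remains to estimate
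$$
\int_P\nabla r\cdot\nabla v=\sum_\tau\sum_{e\subset\tau}r_e|e|\,\nabla v\cdot n_e.
$$
On each face let $q_e$ be $|e|\nabla v\cdot n_e$ minus the outward flux of $\nabla\psi$ through $e$, computed in $N$. The fluxes from adjacent faces cancel, so the sum above equals $\sum_\tau\sum_er_eq_e$. By (\ref{interp}), $|q_e|\le C|e|b\|\psi\|_\tau$. By the divergence theorem, $|q_a+q_b+q_c|\le C|\tau|\|\psi\|_\tau$. Since $|r_b-r_c|\le ah$ and $|r_a-r_c|\le bh$,
$$
\sum_{e\subset\tau}r_eq_e=r_c(q_a+q_b+q_c)+(r_b-r_c)q_b+(r_a-r_c)q_a=O(h^2|\tau|\|\psi\|_\tau).
$$
This proves (\ref{weak}).

\subsubsection{Step 2: local averages}
Let $H=Lh$, where the constant $L\geq1$ is chosen in Step 3. Until then, $C$ does not depend on $L$. Put
$$
\mathcal E=\max_oH^{-1}\|\nabla w\|_{L^2(B(o,H))}.
$$
Call $\varphi\in C^1_c(B(o,5H))$ \emph{normalized} if $H^2|\varphi|+H^3|\nabla\varphi|\le1$. For such $\varphi$, let $\psi\perp\mathcal K$ be such that $-\Delta\psi-2\kappa\psi$ is the projection of $\varphi$ to $\mathcal K^\perp$. Since $w\perp\mathcal K$, the left side of (\ref{weak}) equals $|\int_Nw\varphi|$.

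The Green function is $O(1+|\log d|)$ at distance $d$, and its derivatives of order $j=1,2,3$ are $O(d^{-j})$. Combine this with the Schauder estimate on $B(o,10H)$. For a face at distance $d$ from $o$, we get
$$
\|\psi\|_\tau\le C(d+H)^{-2},\qquad\text{and}\qquad\|\psi\|_\tau\le CH(d+H)^{-3}\ \text{ if }\int_N\varphi=0.
$$
The integral of $|\nabla w|$ over any ball of radius $H$ is at most $CH^2\mathcal E$. Summing (\ref{weak}) over such balls gives
\begin{align}
\left|\int_Nw\varphi\right|&\le C(h\mathcal E+Q)\log(1/H),\label{mean}\\
\left|\int_Nw\varphi\right|&\le C(h\mathcal E+Q)\qquad\text{if }\int_N\varphi=0.\label{meanzero}
\end{align}

\subsubsection{Step 3: local energy}
Let $o$ attain the maximum in $\mathcal E$, let $\bar w$ be the mean of $w$ on $B(o,5H)$, and put $S=H^{-2}\|w-\bar w\|_{L^2(B(o,5H))}$. By the Poincar\'e inequality, $S\le C\mathcal E$.

Take a cutoff $0\le\chi\le1$ that equals $1$ on $B(o,2H)$, vanishes outside $B(o,3H)$, and has $\operatorname{Lip}(\chi)\le C/H$. Use $v=I(\chi(w-\bar w))$ in (\ref{crude}). By (\ref{product}),
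$$
H^2\mathcal E^2\le C\int_P\chi(p_c)|\nabla w|^2\le CH^2\mathcal E\,(Q/h+S).
$$
So $\mathcal E\le C(Q/h+S)$.

On a fixed disk, for every $\vartheta>0$, a function $f\in H^1$ of mean zero satisfies
$$
\|f\|_{L^2}\le\vartheta\|\nabla f\|_{L^2}+C_\vartheta\sup_\varphi\Big|\int f\varphi\Big|,
$$
where $\varphi\in C_c^1$ has mean zero and $\|\varphi\|_{C^1}\le1$. This is Ehrling's lemma, a direct consequence of Rellich's theorem. Rescaling it and using (\ref{meanzero}) gives
$$
S\le C\vartheta\mathcal E+C_\vartheta L^{-1}(\mathcal E+Q/h).
$$
Choose first $\vartheta$ small and then $L$ large. We conclude that $h\mathcal E\le CQ$.

\subsubsection{Step 4: conclusion}
By (\ref{mean}) and the Poincar\'e inequality, at every point $o$,
$$
h^{-1}\|w\|_{L^2(B(o,h))}+\|\nabla w\|_{L^2(B(o,h))}\le CQ\log(1/h).
$$
Together with (\ref{crude}), this gives the hypotheses of Lemma \ref{local} with $D=CQ\log(1/h)$. Therefore
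$$
\|w\|_*\le C(h^2+h\|w\|_*)\log(1/h).
$$
For small $h$ the last term can be absorbed into the left side. \qed

\subsection{Lemmas for the Proof of Lemma \ref{local}}
From now on lengths are rescaled, so all edges have length at most $1$. Write $B_\varrho=B(o,\varrho)$. The gnomonic or Klein chart on $B_{100}$ makes the faces straight and is $2$-bi-Lipschitz for the metric of $P$. In particular, the planar Sobolev inequalities hold there.

A thin face carries too little energy to control the oscillation of a function on it. We recover this control by following a chain of thin faces.

\begin{lemma}\label{chain}
For each face $\tau_0$ there are distinct faces $\tau_0,\dots,\tau_n$ and sides $e_j\subset\tau_j$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The edge $e_0$ is the side $c$ of $\tau_0$, and for $j<n$ the edges $e_j,e_{j+1}$ are the two long sides of $\tau_j$.
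\item $\sum\mu_j\le2$. In particular, the chain lies within distance $4$ of $\tau_0$.
\item For all $v\in\R^V$, we have $\osc_{\tau_0}v\le C\sum a_j|\nabla v|_{\tau_j}$. Also $b_0\le C\sum a_j$.
\end{enumerate}
Consequently, $\osc_{\tau_0}v\le C\|\nabla v\|_{L^2(P)}$.
\end{lemma}
\begin{proof}
Fix a small $\mu_*>0$. Given $\tau_j$ and $e_j$, stop if $e_j$ is the short side of $\tau_j$ or if $\mu_0+\dots+\mu_j\geq\mu_*$. Otherwise let $e_{j+1}$ be the other long side, and $\tau_{j+1}$ the face across it.

We show that no face repeats. The ratio of the long sides of $\tau_j$ is at most $1+\mu_j$, so $|e_0|/2\le|e_j|\le2|e_0|$ throughout. Work in a chart as above. Let $m_j$ be the midpoint of $e_j$, and $\vec e_j$ its vector, oriented with $\tau_j$ on the left. Then $|\vec e_j-\vec e_0|\le C\mu_*|e_0|$ and $|m_{j+1}-m_j|\le Ca_j$. Moreover $\det(\vec e_j,m_{j+1}-m_j)$ is the area of $\tau_j$ in the chart, which is at least $a_j|e_0|/C$. For small $\mu_*$ it follows that $\det(\vec e_0,m_j)$ is strictly increasing, so the $e_j$ are distinct. A return to $\tau_i$ would thus have to cross its short side. That side has length at most $2\mu_*|e_0|<|e_0|/2$, so this is impossible. The process therefore stops, and (a) and (b) hold.

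Let $v[e]$ be the absolute increment of $v$ along $e$, and put $S=\sum a_j|\nabla v|_{\tau_j}$. The triangle inequality gives $v[e_0]\le v[e_j]+S$ for each $j$. If $e_n$ is the short side of $\tau_n$, then $v[e_n]\le S$. Otherwise $\sum\mu_j\geq\mu_*$ and $\mu_jv[e_j]\le2a_j|\nabla v|_{\tau_j}$ for each $j$. Multiplying by $\mu_j$ and summing then gives $\mu_*v[e_0]\le4S$. In both cases $\osc_{\tau_0}v\le v[e_0]+S\le CS$. The same argument with $|e|$ in place of $v[e]$ bounds $b_0$.

The last assertion follows from (b), (c) and Cauchy's inequality, since $a_j^2\asymp\mu_j|\tau_j|$.
\end{proof}

The next lemma bounds the values of a solution, and the one after it bounds the gradient.

\begin{lemma}\label{values}
Suppose $W\in\R^V$ is supported in $B_4$ and
$$
\left|\int_P\nabla W\cdot\nabla v\right|\le\|\nabla v\|_{L^{4/3}(B_4)}\qquad\text{for all }v\in\R^V.
$$
Then $|W|\le C$.
\end{lemma}
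\begin{proof}
Changing the sign if necessary, assume $\max W=\max|W|>0$. Fix a small $\eta>0$ and put
$$
k_*=\max_\tau\big(\max_\tau W+\eta^{-1}\osc_\tau W\big).
$$
Since $W$ is not constant, $k_*>\max W$. For $k\geq k_*$ put $s_\tau=k-\max_\tau W$, so that $\osc_\tau W\le\eta s_\tau$. Let
$$
v=I\big((k-W)^{-3}\big),\qquad\zeta=I\big((k-W)^{-1}\big),\qquad Y=\|\nabla\zeta\|_{L^2(P)}.
$$
By (\ref{grad}), on each face
$$
\nabla v=3s_\tau^{-4}\big(\nabla W+O(\eta)|\nabla W|\big),\qquad|\nabla\zeta|\asymp s_\tau^{-2}|\nabla W|,\qquad\zeta\asymp s_\tau^{-1}.
$$
For small $\eta$, the hypothesis and H\"older's inequality give
$$
Y^2\le C\|\zeta^2\nabla\zeta\|_{L^{4/3}(B_4)}\le CY\|\zeta\|_{L^8(B_4)}^2.
$$
As $\zeta-1/k$ is supported in $B_4$, the Sobolev inequality yields $Y\le C(k^{-1}+Y)^2$. Equivalently,
$$
kY\le Ck^{-1}(1+kY)^2.
$$
So $kY\neq1$ when $k$ exceeds a constant $C_1$. Now $kY$ is continuous in $k$ and tends to $0$ at infinity. Hence $kY<1$, and then $kY\le C/k$, for all $k\geq\max(k_*,C_1)$.

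Suppose $k_*\geq C_1$, and take $k=k_*$. On a face attaining the maximum in $k_*$, Lemma \ref{chain} gives
$$
\eta=\frac{\osc_\tau W}{s_\tau}\le2k\osc_\tau\zeta\le CkY\le\frac C{k_*}.
$$
Thus $\max W<k_*\le C$.
\end{proof}

\begin{lemma}\label{angles}
Suppose $W\in\R^V$ is supported in $B_4$, $|W|\le1$, and
$$
\left|\int_P\nabla W\cdot\nabla v\right|\le\|\nabla v\|_{L^1(B_4)}\qquad\text{for all }v\in\R^V.
$$
Then $b|\nabla W|\le C$ on every face.
\end{lemma}
\begin{proof}
\emph{Step 1: the conjugate function.} By the Hahn-Banach theorem there is a vector field $Z$ on $B_4$ with $|Z|\le1$ and $\int_P(\nabla W+Z)\cdot\nabla v=0$ for all $v\in\R^V$. Extend $Z$ by zero and replace it by its average on each face.

Integrate $J(\nabla W+Z)$ along the segments that join edge midpoints within a face. The circulation inside each face is zero. The circulation around a vertex is also zero, as one sees by taking $v$ to be its hat function. We obtain a cocycle supported in the disk $B_5$. So there is $x\in\R^E$, vanishing on the faces that do not meet $B_{10}$, with
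$$
\nabla x=J(\nabla W+Z).
$$
On a face, let $\omega_e$ be the increments of $W$ as in Section \ref{s2}, and put
$$
G=b(|\nabla W|+1),\qquad d=\osc_\tau W+b\le3.
$$
By (\ref{grad}),
\begin{equation}\label{basic}
\begin{gathered}
|x_a-x_c|\le G,\qquad|x_b-x_c|\le\mu G\le Cd,\\
|\omega_a|/\mu\le G\le C(|\omega_a|/\mu+d).
\end{gathered}
\end{equation}
The vector from the midpoint of $c$ to that of $a$ is $b(n_a+n_b\cos\gamma)/(2\sin\gamma)$. Therefore
\begin{equation}\label{far}
x_a-x_c=\frac{\omega_a}{2\mu\sin\gamma}+O(d).
\end{equation}
By (\ref{basic}) and (\ref{far}), it suffices to prove $|x|\le C$. Since $(W,Z,x)$ can be replaced by its negative, an upper bound for $x$ is enough.

\emph{Step 2: the energy inequality.} We will fix a small constant $\eta$ and then a large constant $\Lambda$. Put
$$
k_*=\max_\tau(x_c+\Lambda d)>0,
$$
and let $k\geq k_*$. Every edge satisfies $x_e<k$. If $e$ is a long side of some face, this follows from (\ref{basic}). If $e$ is the short side of both its faces, then $\omega_e\le0$ in one of them, and (\ref{far}) applies.

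On a face put
$$
s=k-x_c\geq\Lambda d,\qquad\hat s=\min_{e\subset\tau}(k-x_e),\qquad
Y_\tau=\mu\,\hat s^{-4}\min(G^2,G\hat s).
$$
Define $y_e=(k-x_e)^{-3}$ and $\mathcal B_\tau=\int_\tau\nabla y\cdot J\nabla W$. We claim that
\begin{equation}\label{face}
\mathcal B_\tau\geq C^{-1}Y_\tau-C|\tau|s^{-4}.
\end{equation}

Call the face \emph{tame} if $G\le\eta s$. On such a face, all three values $k-x_e$ equal $s(1+O(\eta))$. So $Y_\tau\asymp|\tau|s^{-4}(|\nabla W|+1)^2$, and (\ref{grad}) gives
$$
\nabla y=3s^{-4}\big(\nabla x+O(\eta)|\nabla x|\big).
$$
As $|\nabla x-J\nabla W|\le1$, this implies (\ref{face}) once $\eta$ is small.

Call the face \emph{steep} otherwise. Then $G>\eta\Lambda d$. For large $\Lambda$, (\ref{basic}) and (\ref{far}) show that $|\omega_a|\asymp\mu G$, that $|x_a-x_c|\asymp G$, and that $x_a-x_c$ has the sign of $\omega_a$. Also $k-x_b=s(1+O(1/\Lambda))$. Since $G>\eta s$, it follows that
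$$
(y_a-y_c)\omega_a\geq C^{-1}\eta\,\mu G\hat s^{-3},\qquad
|(y_b-y_c)\omega_b|\le Cs^{-4}\mu Gd\le C\Lambda^{-1}\mu G\hat s^{-3},
$$
with $C$ independent of $\eta$ and $\Lambda$. By Proposition \ref{green} and $\sum\omega_e=0$,
$$
\mathcal B_\tau=(y_a-y_c)\omega_a+(y_b-y_c)\omega_b.
$$
Fix $\Lambda$ so large that the first term dominates. From now on, constants may depend on $\eta$ and $\Lambda$. On steep faces $Y_\tau\asymp\mu G\hat s^{-3}$, so (\ref{face}) holds there too.

Let $\Omega$ be the union of the faces meeting $B_{20}$, and put $Y=\sum_{\tau\subset\Omega}Y_\tau$. Let $\zeta$ be the function equal to $1/s$ on each face. Proposition \ref{green} gives $\sum_{\tau\subset\Omega}\mathcal B_\tau=0$. By (\ref{face}),
\begin{equation}\label{energy}
Y\le C\|\zeta\|_{L^4(\Omega)}^4.
\end{equation}

\emph{Step 3: a Sobolev inequality.} Put $\zeta_e=1/(k-x_e)$. The total variation of the piecewise constant function $\zeta^2$ is at most $\sum_{\tau\subset\Omega}\mathcal V_\tau$, where
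$$
\mathcal V_\tau=b|\zeta_b^2-\zeta_c^2|+a|\zeta_a^2-\zeta_c^2|.
$$
On a tame face, $\mathcal V_\tau\le CaGs^{-3}\le CY_\tau^{1/2}|\tau|^{1/2}\zeta$. On a steep face, $\hat s\le G/\eta$ and $b\le1$, so
$$
\mathcal V_\tau\le CaGs^{-3}+a\hat s^{-2}\le Cb\mu G\hat s^{-3}\le CY_\tau.
$$
The function $\zeta^2-k^{-2}$ is supported in $B_{11}$. By the isoperimetric inequality, its $L^2$ norm is at most $C$ times its total variation. Thus
$$
\|\zeta\|_{L^4(\Omega)}^2\le C\big(k^{-2}+Y+Y^{1/2}\|\zeta\|_{L^2(\Omega)}\big).
$$
Since $\Omega$ has bounded area, we get $\|\zeta\|_{L^4(\Omega)}^2\le C(k^{-2}+Y)$. With (\ref{energy}) this gives
$$
k^2Y\le Ck^{-2}(1+k^2Y)^2.
$$
Now $k^2Y$ is continuous in $k$ and tends to $0$ at infinity. As in Lemma \ref{values}, there is a constant $C_1\geq1$ such that
\begin{equation}\label{small}
Y\le Ck^{-4}\qquad\text{for }k\geq\max(k_*,C_1).
\end{equation}

\emph{Step 4: the bound for $k_*$.} Suppose $k_*\geq C_1$ and take $k=k_*$. Let $\tau_0$ attain the maximum in $k_*$, so that $s_0=\Lambda d_0\le3\Lambda$. If $\tau_0$ misses $B_{10}$, then $k_*=s_0\le3\Lambda$ and we are done. Otherwise the chain of Lemma \ref{chain} lies in $\Omega$.

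On every face,
\begin{equation}\label{young}
\mu G\le k^{-2}\mu\hat s+k^2Y_\tau\hat s^3.
\end{equation}
Indeed, the first term suffices if $G\le k^{-2}\hat s$, and otherwise $Y_\tau\geq k^{-2}\mu G\hat s^{-3}$.

We show by induction that $k-x_{e_j}\le2s_0$ along the chain. This holds for $j=0$. If it holds up to $j$, then $\hat s_i\le2s_0$ for $i\le j$. By (\ref{young}), (\ref{small}) and $\sum\mu_i\le2$,
\begin{equation}\label{sum}
\sum_{i\le j}\mu_iG_i\le4k^{-2}s_0+8k^2Ys_0^3\le Ck^{-2}s_0.
\end{equation}
For $i<n$, (\ref{basic}) gives $|x_{e_{i+1}}-x_{e_i}|\le\mu_iG_i$. So the induction continues, provided that $C_1$ was chosen large. Thus (\ref{sum}) holds for $j=n$. Finally, part (c) of Lemma \ref{chain} gives
$$
s_0=\Lambda d_0\le C\sum_{i\le n}\mu_iG_i\le Ck_*^{-2}s_0.
$$
Hence $k_*\le C$. Since $x_e<k_*$ for all $e$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{local}}
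Fix $o$. Take a $1$-Lipschitz cutoff $0\le\chi\le1$ that equals $1$ on $B_2$ and vanishes outside $B_3$. Then $W=I(\chi w)$ is supported in $B_4$ and equals $w$ on the faces containing $o$. By (\ref{product}),
$$
\big|\nabla W\cdot\nabla v-\nabla w\cdot\nabla I(\chi v)\big|\le C\big(|\nabla v|\sup_\tau|w|+|\nabla w|\sup_\tau|v|\big)
$$
on the faces with a vertex in $B_3$, and the left side vanishes on the others. Apply the hypothesis to $I(\chi v)$. For $p\in\{4,\infty\}$ with conjugate exponent $p'$, we obtain
$$
\left|\int_P\nabla W\cdot\nabla v\right|\le C\|w\|_{L^p(B_4)}\|\nabla v\|_{L^{p'}(B_4)}
+CD\big(\|v\|_{L^2(B_4)}+\|\nabla v\|_{L^1(B_4)}\big).
$$
Subtracting from $v$ its mean on $B_4$ does not change the left side, and makes $\|v\|_{L^2(B_4)}\le C\|\nabla v\|_{L^1(B_4)}$. Hence
$$
\left|\int_P\nabla W\cdot\nabla v\right|\le C\big(D+\|w\|_{L^p(B_4)}\big)\|\nabla v\|_{L^{p'}(B_4)}.
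$$
The Sobolev inequality gives $\|w\|_{L^4(B_4)}\le CD$. So Lemma \ref{values}, applied to $W/(CD)$, gives $|W|\le CD$. As $o$ is arbitrary, $|w|\le CD$ everywhere. We can now take $p=\infty$, and Lemma \ref{angles} gives $b|\nabla w|\le CD$ on every face. \qed

\appendix
\section{Calculations on a Single Triangle}

\begin{proof}[Proof of Lemma \ref{variation}]
Differentiating the Euclidean law of cosines gives
\begin{equation}\label{cot}
\dot\alpha=(\rho_a-\rho_c)\cot\beta+(\rho_a-\rho_b)\cot\gamma,
\end{equation}
and the symmetric formulas for the other angles. We have $\rho_a-\rho_c=(\rho(p_c)-\rho(p_a))/2$, and similarly for $\rho_a-\rho_b$. By the cotangent formula, (\ref{cot}) therefore equals $-\int_\tau\nabla\rho\cdot\nabla v$ when $v$ is the hat function of $p_a$. This proves the case $\kappa=0$. It also shows that $\dot\alpha=O(\alpha b|\nabla\rho|)$ and $\dot\gamma=O(b|\nabla\rho|)$. From $c=2R\sin\gamma$ and $2|\tau|=ab\sin\gamma$ we then get
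$$
\dot R=O(Rm),\qquad\frac{d}{dt}|\tau|=|\tau|\big(2\rho_c+O(b|\nabla\rho|)\big).
$$

Let $\kappa=\pm1$. The curved and chordal triangles have the same circumcircle. A chord meets the arc it cuts off at an angle equal to the opposite chordal angle $\theta$. Let $\tilde\theta$ be the angle between this arc and the corresponding geodesic side. Right-triangle trigonometry, applied with the circumcenter and the midpoint of the side, gives $\tan\tilde\theta=\sqrt{1-\kappa R^2}\tan\theta$. So $\theta-\tilde\theta=\Phi(\theta)$, where
$$
\tan\Phi(\theta)=\frac{(1-\sqrt{1-\kappa R^2})\sin\theta\cos\theta}{\cos^2\theta+\sqrt{1-\kappa R^2}\sin^2\theta}.
$$
The function $\Phi$ is smooth in $(R^2,\theta)$, odd and $\pi$-periodic in $\theta$, and equals $\frac14\kappa R^2\sin2\theta+O(R^4)$.

The curved angle at $p_a$ is $\pi-\tilde\beta-\tilde\gamma$. It exceeds $\alpha$ by $D_a=\Phi(\beta)+\Phi(\gamma)$. Define $D_b,D_c$ in the same way, and put $S=D_a+D_b+D_c$. Use $\Phi(\beta)=-\Phi(\alpha+\gamma)$ and $2|\tau|=R^2(\sin2\alpha+\sin2\beta+\sin2\gamma)$. Since $D_a$ and $S$ vanish at $\alpha=0$, we can write
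$$
D_a=R^2\alpha f_1,\qquad D_b=R^2f_2,\qquad S=\kappa|\tau|+R^4\alpha f_3,
$$
where the $f_j$ are smooth functions of $(R^2,\alpha,\gamma)$, including at $R=0$ and $\alpha=0$. Differentiation gives
$$
\dot D_a=O(|\tau|m),\qquad\dot D_b=O(b^2m),\qquad
\dot S=2\kappa|\tau|\rho_c+O\big(|\tau|(b|\nabla\rho|+b^2m)\big).
$$
The correction to the Euclidean formula is
$$
\dot S\,v(p_c)+\dot D_a\big(v(p_a)-v(p_c)\big)+\dot D_b\big(v(p_b)-v(p_c)\big).
$$
The two differences of $v$ are at most $b|\nabla v|$ and $a|\nabla v|$, so the last two terms are $O(|\tau|bm|\nabla v|)$. Finally, $|\tau|\rho_cv(p_c)$ differs from $\int_\tau\rho v$ by $O\big(|\tau|b(|\nabla\rho|\sup_\tau|v|+m|\nabla v|)\big)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{perturb}]
After a dilation we may assume $\rho_b=0$. Then $\rho_a=O(\eta)$ and $\rho_c=O(\mu\eta)$. In
$$
\cos\gamma=\frac{a^2+b^2-c^2}{2ab},
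$$
the numerator changes by $O(\eta ab)$ and the denominator by a factor $1+O(\eta)$. Since $\sin\gamma\asymp1$, the new triangle exists and $\gamma$ changes by $O(\eta)$. The unit vectors along $a$ and $b$ form a uniformly nondegenerate basis. Up to a rotation, the affine map moves each of them by $O(\eta)$, and the conclusion follows.
\end{proof}

\end{document}
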